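\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}

\title{Short proofs of very strong disorder and superdiffusivity\\ for polymers in a spatially correlated environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of Lacoin [\emph{Ann. Probab.} \textbf{39} (2011) 139--175] on the Brownian polymer in a Gaussian environment whose spatial covariance decays like $\|x\|^{-\theta}$. These are the phase diagram, the order $-\beta^{4/(2-\theta)}$ of the free energy, and superdiffusivity with exponent $3/(4+\theta)$. Each of the two bounds on the free energy comes from applying It\^o's formula to one functional of the endpoint distribution. They need no pinning model, replica coupling, coarse graining of paths or change of measure. Superdiffusivity follows from one comparison of partition functions, which also gives a rate.
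\end{abstract}

\section{Introduction}

\subsection{Background and the model}

The Brownian polymer of Rovira and Tindel \cite{RT} is a continuous version of the directed polymer in a random environment. Lacoin \cite{L11} showed that slowly decaying spatial correlations change its behavior at every temperature, even in high dimension. The purpose of this paper is to reach the same conclusions by a much shorter route.

Let $Q$ be a continuous, nonnegative, positive definite function on $\R^d$ with $Q(0)=1$. The environment $\omega$ is the centered Gaussian field with covariance
\[
\bP[\omega(t,x)\omega(s,y)]=(t\wedge s)\,Q(x-y).
\]
We write $P$ for the Wiener measure, and use the same symbol for a law and for its expectation. The energy of a path is $H_t(B)=\int_0^t\omega(\dd s,B_s)$. Concretely, write $Q(x-y)=\sum_i\varphi_i(x)\varphi_i(y)$, where $(\varphi_i)$ is an orthonormal basis of the reproducing kernel space of $Q$. With independent Brownian motions $w_i$, set
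\[
\omega(t,x)=\sum_i\varphi_i(x)w_i(t),\qquad H_t(B)=\sum_i\int_0^t\varphi_i(B_s)\,\dd w_i(s).
\]
We take a version of $H$ that is jointly measurable and continuous in $t$. It is a centered Gaussian field indexed by paths, and
\begin{equation}\label{cov}
\bP[H_t(B)H_t(B')]=\int_0^tQ(B_s-B'_s)\,\dd s .
\end{equation}
At inverse temperature $\beta>0$, the partition function and the polymer measure are
\[
Z_t=P\big[e^{\beta H_t}\big],\qquad \dd\mu_t=Z_t^{-1}e^{\beta H_t}\,\dd P .
\]

\subsection{Free energy and very strong disorder}

The process $W_t=e^{-\beta^2t/2}Z_t$ is a positive martingale of mean one, so it has a limit $W_\infty$. The free energy is the almost sure limit
\[
p(\beta)=\lim_{t\to\infty}\frac1t\log W_t=\lim_{t\to\infty}\frac1t\,\bP[\log W_t]\le0 .
\]
The existence and equality of these limits is \cite[Lemma 2.4 and Proposition 2.6]{RT}. We need it only to define $p$, since our estimates hold at finite $t$. One speaks of \emph{weak disorder} if $W_\infty>0$ a.s., and of \emph{very strong disorder} if $p(\beta)<0$. Set
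\[
\beta_c=\sup\{\beta\ge0:W_\infty>0\text{ a.s.}\},\qquad \bar\beta_c=\sup\{\beta\ge0:p(\beta)=0\}.
\]
Weak disorder forces $p(\beta)=0$, so $\beta_c\le\bar\beta_c$.

The estimates on $p$ in \cite{L11} use methods that were applied to the lattice model in \cite{L10}.
\begin{itemize}
\item For the lower bound, replica coupling compares the polymer with a pinning model, whose free energy is then estimated separately.
\item For the upper bound, a fractional moment of $W_t$ is split over coarse-grained paths, and the environment is tilted along each of them.
\end{itemize}
The recent work of Cao, Rang and Wu \cite{CRW} on the same model follows this scheme too. On the lattice, sharper results in dimension two have been obtained by percolation arguments \cite{BN} and by refined changes of measure \cite{BC}.

\subsection{Superdiffusivity}

The polymer is superdiffusive if $\sup_{s\le t}\|B_s\|$ grows under $\mu_t$ like $t^\xi$ with $\xi>1/2$. For a model in discrete time, Petermann \cite{P} obtained $\xi\ge3/5$ when $d=1$, and M\'ejane \cite{M} obtained $\xi\le3/4$ in every dimension. Bezerra, Tindel and Viens \cite{BTV} carried Petermann's argument over to the Brownian polymer. Lacoin \cite{L11} replaced their covariance matrix computations by a shift of the environment, and treated long-range correlations.

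\subsection{Statement of the results}

Whenever $\theta$ appears, we assume that $\theta>0$ and that
\begin{equation}\label{power}
Q(x)\asymp\|x\|^{-\theta}\qquad\text{as }\|x\|\to\infty,
\end{equation}
meaning that the ratio of the two sides is bounded away from $0$ and $\infty$ outside some ball. Two regimes can be treated together by means of an exponent $a\in(0,2)$:
\begin{equation}\label{A}\tag{A}
\begin{cases}
\text{either \eqref{power} holds with $\theta<2\wedge d$,} & \text{and then } a:=\theta,\\
\text{or $d=1$ and $Q\in L^1(\R)$,} & \text{and then } a:=1.
\end{cases}
\end{equation}
The constants $c,C>0$ depend only on $d$ and $Q$, and may change from line to line. The next three statements are Theorems 1.2, 1.3 and 1.6 of \cite{L11}, with an explicit rate added to the last one.

\begin{theorem}\label{phase}
Assume \eqref{power}.
\begin{itemize}
\item[\rm(i)] If $d\ge3$ and $\theta>2$, then $\bar\beta_c\ge\beta_c>0$.
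\item[\rm(ii)] If $d\ge2$ and $\theta<2$, then $\beta_c=\bar\beta_c=0$.
\item[\rm(iii)] If $d=1$, then $\beta_c=\bar\beta_c=0$ for every $\theta$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{free}
Assume \eqref{A}. For $0<\beta\le1$,
\[
-C\beta^{4/(2-a)}\le p(\beta)\le-c\beta^{4/(2-a)} .
\]
\end{theorem}

\begin{theorem}\label{super}
Assume \eqref{A}. For all $\beta,\varepsilon,t>0$ with $\varepsilon t^{3/(4+a)}\ge1$,
\[
\bP\mu_t\Big\{\sup_{s\le t}\|B_s\|<\varepsilon t^{3/(4+a)}\Big\}\le C\beta^{-1/3}\varepsilon^{(4+a)/6}.
\]
In particular,
$\displaystyle\lim_{\varepsilon\to0}\liminf_{t\to\infty}\bP\mu_t\Big\{\sup_{s\le t}\|B_s\|\ge\varepsilon t^{3/(4+a)}\Big\}=1$ for every $\beta>0$.
\end{theorem}

For $d=1$ and integrable $Q$, the two exponents are $4$ and $3/5$.

\begin{rem}
It\^o's formula for functions of two replicas is due to Carmona and Hu \cite{CH}. They, and later Junk and Lacoin \cite{JL}, apply it with Green-type kernels to show that the overlap is large in strong disorder. We run that computation in the other direction, to show that the overlap is small.

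Proving extinction by differentiating a fractional moment goes back to Liggett and Spitzer; see \cite[Chapter IX]{Lig}, and \cite{CSY,MT} for polymers and the stochastic heat equation. Sums of fractional powers of point-to-point partition functions are used in \cite{CV,Y}. What we add is a smooth localization at an arbitrary scale $L$, for which such a sum obeys a closed linear differential inequality. It rests on a familiar device from PDE, namely raising a cutoff to a power in order to absorb its derivatives.
\end{rem}

\begin{rem}
The proof of Theorem \ref{super} keeps two existing ideas: the sheared tubes of Petermann \cite{P}, and Lacoin's shift of one Gaussian box average \cite{L11}. The simplification is to tune the shift so that it just cancels the cost of the shear. The tail estimates are then replaced by one expectation, which is bounded by symmetry.
\end{rem}

The rest of the paper has three parts.
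\begin{itemize}
\item Section \ref{prep} contains elementary bounds on $Q$ and the equation for the endpoint distribution.
\item Section \ref{FE} proves Theorems \ref{phase} and \ref{free}.
\item Section \ref{vol} proves Theorem \ref{super}, and recovers the variance bound of \cite{L11} as a by-product.
\end{itemize}

\section{Preparatory results}\label{prep}

\subsection{Averages of the covariance over boxes}

For finite measures on $\R^d$, let $\cE(\nu,\nu')=\iint Q(x-y)\,\nu(\dd x)\nu'(\dd y)$ and $\cE(\nu)=\cE(\nu,\nu)$. This form is positive semidefinite. Let $\Lambda_L=[-L,L]^d$, let $m_L$ be the uniform probability measure on $\Lambda_{2L}$, and set
\[
q(L)=L^{-d}\int_{\Lambda_L}Q(x)\,\dd x,\qquad h_L(x)=\int Q(x-y)\,m_L(\dd y).
\]

\begin{lemma}\label{box}
For every $L>0$ we have $h_L\ge4^{-d}q(L)$ on $\Lambda_L$, and $\cE(m_L)\le q(L)$. Every probability measure $\nu$ carried by a translate of $\Lambda_L$ satisfies $\cE(\nu)\ge16^{-d}q(L)$.
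\end{lemma}

\begin{proof}
If $x\in\Lambda_L$, then $x-\Lambda_{2L}\supset\Lambda_L$, which gives the first bound. The measure $m_L$ is an average of uniform measures on cubes of side $L$. Each of these has $\cE\le q(L)$, so the second bound follows by convexity. Finally, if $\nu$ is carried by $\Lambda_L$, Cauchy--Schwarz gives $4^{-d}q(L)\le\cE(\nu,m_L)\le\sqrt{\cE(\nu)q(L)}$, and $\cE$ is translation invariant.
\end{proof}

For $L\ge1$ we always have $q(L)\ge L^{-d}\int_{\Lambda_1}Q\ge cL^{-d}$. Under \eqref{power}, integrating over $\Lambda_L\setminus\Lambda_{L/2}$ for large $L$ improves this to
\begin{equation}\label{qlow}
q(L)\ge cL^{-(\theta\wedge d)}\qquad(L\ge1).
\end{equation}

\begin{lemma}\label{tail}
Assume \eqref{A}. There is $M>2$ such that, for $L\ge1$ and $s>0$,
\[
q(L)\ge cL^{-a},\qquad P\big[Q(\sqrt2B_s)\big]\le Cs^{-a/2},\qquad h_L(x)\le\tfrac12\,4^{-d}q(L)\ \text{ if }|x_1|\ge ML .
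\]
\end{lemma}

\begin{proof}
The first bound was just proved. In the power-law case, $Q(x)\le C\|x\|^{-\theta}$ for all $x\neq0$. The second bound follows by scaling, as $\theta<d$. For $|x_1|\ge ML$ we get $h_L(x)\le C(M-2)^{-\theta}L^{-\theta}$.

In the integrable case, the second bound holds because the density of $\sqrt2B_s$ is at most $s^{-1/2}$. For $|x|\ge ML$ we get $h_L(x)\le L^{-1}\int_{|y|\ge M-2}Q(y)\,\dd y$. In both cases the third bound follows from the first by taking $M$ large.
\end{proof}

\subsection{Evolution of the endpoint distribution}

Let $X_t(B)=\exp(\beta H_t(B)-\beta^2t/2)$, and define
\[
u_t(\dd x)=P[X_t(B);B_t\in\dd x],\qquad \rho_t=u_t/W_t,\qquad I_t=\cE(\rho_t)\in[0,1].
\]
Thus $W_t=u_t(1)$, and $I_t$ is the overlap of the endpoints of two replicas. For $F:\R^d\to\R$ we abbreviate $u_t^{\otimes2}(F)=\iint F(x-y)\,u_t(\dd x)u_t(\dd y)$, and likewise for $\rho_t$. If $f,G\in C_b^2(\R^d)$ and $G$ is even, then
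\begin{align}
\dd u_t(f)&=\tfrac12u_t(\Delta f)\,\dd t+\beta\sum_iu_t(f\varphi_i)\,\dd w_i,\label{one}\\
\dd u_t^{\otimes2}(G)&=u_t^{\otimes2}(\Delta G+\beta^2QG)\,\dd t+2\beta\sum_i\Big(\iint G(x-y)\varphi_i(x)\,u_t(\dd x)u_t(\dd y)\Big)\dd w_i .\label{two}
\end{align}
To see this, note that $\dd X_t=\beta X_t\sum_i\varphi_i(B_t)\,\dd w_i$. Apply the product rule to $X_t(B)f(B_t)$ and to $X_t(B)X_t(B')G(B_t-B'_t)$, and average over the independent Brownian paths $B,B'$. The integrals against $\dd B$ and $\dd B'$ average to zero. The stochastic Fubini theorem applies because the moments of $X_t(B)$ are finite and do not depend on $B$.

By \eqref{one}, $\dd\langle u(f)\rangle_t=\beta^2\cE(fu_t)\,\dd t$. In particular $\dd\langle W\rangle_t=\beta^2W_t^2I_t\,\dd t$, and It\^o's formula for $\log W_t$ gives the classical identity
\begin{equation}\label{log}
-\bP[\log W_t]=\frac{\beta^2}2\int_0^t\bP[I_s]\,\dd s .
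\end{equation}

\section{The free energy of the polymer}\label{FE}

\subsection{Lower bound on the free energy, by a Green function}

In view of \eqref{log}, we look for a bounded process whose drift is at most a small constant minus a multiple of $I_t$. The resolvent of $Q$, evaluated on two replicas, is such a process. For $\lambda\ge0$, set
\[
\eta(\lambda)=\beta^2\int_0^\infty e^{-\lambda s}P\big[Q(\sqrt2B_s)\big]\,\dd s .
\]

\begin{proposition}\label{lower}
If $\lambda>0$ and $\eta(\lambda)\le1/8$, then $\bP[\log W_t]\ge-(1+\lambda t)/8$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Write $\eta=\eta(\lambda)$. By Bochner's theorem, $Q(x)=\int\cos(\zeta\cdot x)\,\widehat Q(\dd\zeta)$ for a probability measure $\widehat Q$. Define
\[
G(x)=\beta^2\int_0^\infty e^{-\lambda s}P\big[Q(x+\sqrt2B_s)\big]\,\dd s=\beta^2\int\frac{\cos(\zeta\cdot x)}{\lambda+\|\zeta\|^2}\,\widehat Q(\dd\zeta).
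\]
The first expression shows that $G\ge0$. The second shows that $G$ is even and $C_b^2$, that $G\le G(0)=\eta$, and that $\Delta G=\lambda G-\beta^2Q$.

Let $g_t=\rho_t^{\otimes2}(G)=W_t^{-2}u_t^{\otimes2}(G)\in[0,\eta]$. By \eqref{one}, \eqref{two} and It\^o's formula, the drift of $g_t$ is
\[
\rho_t^{\otimes2}(\Delta G+\beta^2QG)+3\beta^2g_tI_t-4\beta^2\iiint G(x-y)Q(x-z)\,\rho_t(\dd x)\rho_t(\dd y)\rho_t(\dd z).
\]
The triple integral is nonnegative, and the first term equals $\lambda g_t-\beta^2I_t+\beta^2\rho_t^{\otimes2}(QG)$. Hence the drift is at most
\[
\lambda\eta-(1-4\eta)\beta^2I_t\le\frac\lambda8-\frac{\beta^2}2I_t .
\]
Both $g$ and its drift are bounded, so its local martingale part is a martingale. Taking expectations and using \eqref{log}, we get
\[
0\le\bP[g_t]\le\frac18+\frac{\lambda t}8+\bP[\log W_t].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}(i)]
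For $d\ge3$, $\eta(0)$ is a constant multiple of $\beta^2\int Q(x)\|x\|^{2-d}\,\dd x$. The integral is finite when $\theta>2$, so $\eta(0)\le1/8$ for small $\beta$. Letting $\lambda\downarrow0$ in Proposition \ref{lower} gives $\bP[W_t-1-\log W_t]\le1/8$ for all $t$. The integrand is nonnegative, so by Fatou's lemma $W_\infty>0$ a.s.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{free}]
By Lemma \ref{tail}, $\eta(\lambda)\le C\beta^2\lambda^{a/2-1}$. This equals $1/8$ for $\lambda=(8C\beta^2)^{2/(2-a)}$, and then $p(\beta)\ge-\lambda/8$.
\end{proof}

\subsection{Upper bound on the free energy, by square roots of local masses}

We cut space into overlapping boxes of size $L$, and add up the square roots of the masses that $u_t$ gives to them. Diffusion increases this sum at rate at most of order $L^{-2}$. By concavity of the square root, the noise decreases its mean at rate at least of order $\beta^2q(L)$.

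\begin{proposition}\label{upper}
For all $\beta,L>0$, we have $p(\beta)\le CL^{-2}-c\beta^2q(L)$.
\end{proposition}

\begin{proof}
Fix a smooth $\psi:\R^d\to[0,1]$ that equals $1$ on $\Lambda_{1/2}$ and vanishes outside $\Lambda_1$. For $k\in\Z^d$, let
\[
\psi_k(x)=\psi(x/L-k),\qquad V_k(t)=u_t(\psi_k^4).
\]
For $t>0$, the process $V_k$ is continuous and strictly positive. Write $j\sim k$ if $\|j-k\|_\infty\le1$.

We first bound the drift of $V_k$. Since $\Delta\psi^4=(4\psi\Delta\psi+12\|\nabla\psi\|^2)\psi^2$, we have $|\Delta\psi_k^4|\le C_0L^{-2}\psi_k^2$, with $C_0$ depending only on $\psi$. Also $\ind_{\{\psi_k>0\}}\le\sum_{j\sim k}\psi_j^4$. By Cauchy--Schwarz,
\begin{equation}\label{drift}
|u_t(\Delta\psi_k^4)|\le\frac{C_0}{L^2}\sqrt{V_k}\,\Big(\sum_{j\sim k}V_j\Big)^{1/2}\le\frac{C_0}{L^2}\sqrt{V_k}\,\sum_{j\sim k}\sqrt{V_j}.
\end{equation}
Next, $\dd\langle V_k\rangle_t=\beta^2V_k^2\,\cE(\nu_k)\,\dd t$, where $\nu_k=\psi_k^4u_t/V_k$ is a probability measure on a translate of $\Lambda_L$. By Lemma \ref{box}, $16^{-d}q(L)\le\cE(\nu_k)\le1$.

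It\^o's formula now shows that, for $t\ge1$, the drift of $\sqrt{V_k}$ is
\[
\frac{u_t(\Delta\psi_k^4)}{4\sqrt{V_k}}-\frac{\beta^2}8\cE(\nu_k)\sqrt{V_k}.
\]
By \eqref{drift}, its absolute value is at most a constant times $\sqrt{W_t}$. The bracket of $\sqrt{V_k}$ grows at rate at most $\beta^2W_t/4$. We may therefore take expectations: $s_k(t)=\bP\big[\sqrt{V_k(t)}\big]$ is absolutely continuous on $[1,\infty)$, and
\begin{equation}\label{ode}
s_k'\le\frac{C_0}{4L^2}\sum_{j\sim k}s_j-\frac{\beta^2q(L)}{8\cdot16^d}\,s_k .
\end{equation}

By Jensen's inequality, $s_k(t)\le P(B_t\in Lk+\Lambda_L)^{1/2}$. So $\sum_ks_k(t)$ converges, uniformly on bounded time intervals. Set
\[
b=\frac{\beta^2q(L)}{8\cdot16^d}-\frac{3^dC_0}{4L^2}.
\]
Use \eqref{ode} to bound $(e^{bt}s_k)'$, integrate over $[1,t]$, and sum over $k$. The integrands add up to zero, so $\sum_ks_k(t)\le e^{-b(t-1)}\sum_ks_k(1)$. Finally, $\sum_k\psi_k^4\ge1$ gives $\sqrt{W_t}\le\sum_k\sqrt{V_k(t)}$, and thus
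\[
\bP[\log W_t]\le2\log\bP\big[\sqrt{W_t}\big]\le-2b(t-1)+2\log\sum_ks_k(1).
\]
Dividing by $t$ yields $p(\beta)\le-2b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{phase}(ii) and (iii)]
In both cases $\theta\wedge d<2$, so $L^2q(L)\to\infty$ by \eqref{qlow}. For every $\beta>0$, Proposition \ref{upper} with $L$ large gives $p(\beta)<0$. Hence $\beta_c=\bar\beta_c=0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{free}]
Take $L=R\beta^{-2/(2-a)}$ with $R\ge1$. Proposition \ref{upper} and Lemma \ref{tail} give
\[
p(\beta)\le(CR^{-2}-cR^{-a})\,\beta^{4/(2-a)}.
\]
As $a<2$, the prefactor is negative for large $R$.
\end{proof}

\begin{rem}
Propositions \ref{lower} and \ref{upper} make no assumption on the decay of $Q$. For instance, they also give the order of $p$ found in \cite{CRW} for $Q(x)\asymp\prod_j(1+|x_j|)^{-\alpha_j}$ with $\alpha_j\in(0,1)$ and $\sum_j\alpha_j<2$. Indeed, the first two bounds of Lemma \ref{tail} then hold with $a=\sum_j\alpha_j$. The marginal cases, which Theorems \ref{phase} and \ref{free} do not cover, are studied in \cite{BC,CRW}.
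\end{rem}

\section{Volume exponent and fluctuation exponent}\label{vol}

We compare the tube of width $r$ around the time axis with $2N$ sheared copies of it. The shear costs a factor $e^{-K}$, with $K$ of order $N^2r^2/t$, and apart from this cost no tube is favored. Lowering the environment near the central tube cancels the cost. If $r\ll t^{3/(4+a)}$, this hardly changes the law of the environment.

\subsection{Proof of Theorem \ref{super}}

Fix $t>0$, $r\ge1$ and an integer $N\ge1$, and let $A=\{B:B_s\in\Lambda_r\text{ for all }s\le t\}$. We shall prove that
\begin{equation}\label{main}
\bP\mu_t(A)\le\frac1{N+1}+CN^2\delta,\qquad\text{where }\delta=\frac{r^{(4+a)/2}}{\beta t^{3/2}}.
\end{equation}
Choosing $N=\lfloor\delta^{-1/3}\rfloor$ then gives $\bP\mu_t(A)\le C\delta^{1/3}$, a bound that is trivial for $\delta>1$. With $r=\varepsilon t^{3/(4+a)}$, this is the theorem.

\medskip\noindent\emph{The sheared tubes.}
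With $M$ as in Lemma \ref{tail}, let $v=2(M+1)r/t$ and $\gamma_s=(vs,0,\dots,0)$. For $k\in\Z$, set
\[
A_k=A+k\gamma,\qquad Y_k=P\big[e^{\beta H_t(B+k\gamma)};A\big].
\]
The sets $A_k$ are disjoint, as one sees from the endpoints. If $k\ne0$ and $B\in A_k$, the first coordinate of $B$ satisfies $|B_s^1|\ge Mr$ for $s\in[t/2,t]$.

The covariance \eqref{cov} is unchanged when $\gamma$ is added to both paths, so $(Y_k)$ is a stationary sequence of positive variables. Each window $\{k:|k-j|\le N\}$ with $0\le j\le N$ contains $\{0,\dots,N\}$. Therefore
\begin{equation}\label{sym}
\bP\bigg[\frac{Y_0}{\sum_{|k|\le N}Y_k}\bigg]=\frac1{N+1}\,\bP\bigg[\sum_{j=0}^N\frac{Y_j}{\sum_{|k-j|\le N}Y_k}\bigg]\le\frac1{N+1}.
\end{equation}
By the Cameron--Martin formula, for $|k|\le N$,
\begin{equation}\label{CM}
P\big[e^{\beta H_t};A_k\big]=P\big[e^{\beta H_t(B+k\gamma)-kvB^1_t-k^2v^2t/2};A\big]\ge e^{-K}Y_k,
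\end{equation}
where $K=Nvr+N^2v^2t/2\le CN^2r^2/t$.

\medskip\noindent\emph{The shift.}
Let $\sigma^2=\cE(m_r)\,t/2$. Define a standard Gaussian variable $\Omega$ and its covariance with the energy by
\[
\Omega=\frac1\sigma\int\big(\omega(t,x)-\omega(t/2,x)\big)\,m_r(\dd x),\qquad D(B)=\bP[\Omega H_t(B)]=\frac1\sigma\int_{t/2}^th_r(B_s)\,\dd s .
\]
Put $D_0=4^{-d}q(r)\,t/(2\sigma)$. Lemmas \ref{box} and \ref{tail} give
\begin{equation}\label{D}
D\ge D_0\ \text{ on }A,\qquad D\le D_0/2\ \text{ on }A_k\ (k\neq0),\qquad D_0\ge c\sqrt{t\,q(r)} .
\end{equation}
Let $\tau=2K/(\beta D_0)$. Since $q(r)\ge cr^{-a}$, we have $\tau\le CN^2\delta$.

Let $\tilde\mu$ be the polymer measure with energy $H_t-\tau D$. By \eqref{CM} and \eqref{D}, its unnormalized weight is at most $e^{-2K}Y_0$ on $A$, and at least $e^{-2K}Y_k$ on $A_k$ for $0<|k|\le N$. Hence
\[
\tilde\mu(A)\le\frac{Y_0}{\sum_{|k|\le N}Y_k},
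\]
and $\bP\tilde\mu(A)\le1/(N+1)$ by \eqref{sym}.

Finally, the field $H_t-\Omega D$ is independent of $\Omega$, and passing from $\mu_t$ to $\tilde\mu$ just replaces $\Omega$ by $\Omega-\tau$. The laws of these two variables are at total variation distance at most $\tau$. So $\bP\mu_t(A)\le\bP\tilde\mu(A)+\tau$, which proves \eqref{main}.\qed

\subsection{The variance of $\log Z_t$}

The first and third bounds in \eqref{D} use only Lemma \ref{box}, so they hold for every $Q$, and $D$ is bounded and nonnegative. Cauchy--Schwarz and Gaussian integration by parts in $\Omega$ give
\[
\operatorname{Var}_{\bP}\log Z_t\ge\bP[\Omega\log Z_t]^2=\beta^2\big(\bP\mu_t[D]\big)^2\ge c\beta^2t\,q(r)\,\big(\bP\mu_t(A)\big)^2 .
\]
Assume \eqref{power}, and let $\alpha>0$ be such that $\bP\mu_t\{\sup_{s\le t}\|B_s\|\ge t^\alpha\}\to0$. Taking $r=t^\alpha$ and using \eqref{qlow}, we obtain, for large $t$,
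\[
\operatorname{Var}_{\bP}\log Z_t\ge c\beta^2t^{1-(\theta\wedge d)\alpha}.
\]
This is the first assertion of \cite[Theorem 1.11]{L11}. The second assertion there combines it with M\'ejane's bound $\xi\le3/4$, which we neither use nor reprove.

\begin{thebibliography}{99}

\bibitem{BC} Berger, Q. and Cottini, F. (2026). Free energy and phase transition for 2D directed polymers with critical spatial correlations. arXiv:2608.30829.

\bibitem{BN} Berger, Q. and Nakajima, S. (2026). Sharp behavior of the free energy for the two-dimensional directed polymer model. arXiv:2605.30707.

\bibitem{BTV} Bezerra, S., Tindel, S. and Viens, F. (2008). Superdiffusivity for a Brownian polymer in a continuous Gaussian environment. \emph{Ann. Probab.} \textbf{36} 1642--1675.

\bibitem{CRW} Cao, J., Rang, G. and Wu, J. (2026). Disorder thresholds and free energy of Brownian directed polymers with product and radial spatial correlations. arXiv:2608.29501.

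\bibitem{CH} Carmona, P. and Hu, Y. (2006). Strong disorder implies strong localization for directed polymers in a random environment. \emph{ALEA} \textbf{2} 217--229.

\bibitem{CSY} Comets, F., Shiga, T. and Yoshida, N. (2003). Directed polymers in a random environment: path localization and strong disorder. \emph{Bernoulli} \textbf{9} 705--723.

\bibitem{CV} Comets, F. and Vargas, V. (2006). Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} \textbf{2} 267--277.

\bibitem{JL} Junk, S. and Lacoin, H. (2024). Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

\bibitem{L10} Lacoin, H. (2010). New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. \emph{Comm. Math. Phys.} \textbf{294} 471--503.

\bibitem{L11} Lacoin, H. (2011). Influence of spatial correlation for directed polymers. \emph{Ann. Probab.} \textbf{39} 139--175.

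\bibitem{Lig} Liggett, T. M. (1985). \emph{Interacting Particle Systems}. Springer, New York.

\bibitem{M} M\'ejane, O. (2004). Upper bound of a volume exponent for directed polymers in a random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{40} 299--308.

\bibitem{MT} Mueller, C. and Tribe, R. (2004). A singular parabolic Anderson model. \emph{Electron. J. Probab.} \textbf{9} 98--144.

\bibitem{P} Petermann, M. (2000). Superdiffusivity of directed polymers in random environment. Ph.D. thesis.

\bibitem{RT} Rovira, C. and Tindel, S. (2005). On the Brownian-directed polymer in a Gaussian random environment. \emph{J. Funct. Anal.} \textbf{222} 178--201.

\bibitem{Y} Yoshida, N. (2008). Phase transitions for the growth rate of linear stochastic evolutions. \emph{J. Stat. Phys.} \textbf{133} 1033--1058.

\end{thebibliography}

\end{document}
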